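\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\d}{{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Cb}{{\rm C}_{\rm b}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\loc}{{\rm loc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
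\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Wasserstein perturbations of rough diffusions]{Wasserstein perturbations of rough diffusions and the critical order of the distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when nonparametric Wasserstein uncertainty about the transition probabilities of a diffusion reduces, in continuous time, to parametric drift uncertainty. For Lipschitz dynamics with additive noise, this is known to happen for every order $p>1$ of the distance. We prove that it happens for $p\ge2$ for every Markov semigroup with two-sided Gaussian bounds on $\R^d$. The underlying limit theorem holds on every complete geodesic doubling space with a $2$-Poincar\'e inequality. No continuity of coefficients, curvature bound, symmetry, or comparison principle is assumed. For $p<2$, the reduction can fail completely. For Wasserstein balls around planar divergence form diffusions with ellipticity constant $K$, it holds for all coefficients if and only if $p>2K/(K+1)$. At and below this order, there is a diffusion for which any positive level of uncertainty drives the robust expectation to the supremum of the payoff along a sequence of time steps.
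\end{abstract}

\maketitle

\section{Introduction}

The transition probabilities of a Markov model are rarely known exactly, and there are two common ways of allowing for this. In the parametric approach, one keeps the form of the dynamics and lets the drift, the volatility, or the jump measure vary, cf.\ Peng \cite{Peng} and Denk et al.\ \cite{DKN}. In the nonparametric approach, one admits every law near the reference law, for instance in Wasserstein distance, cf.\ Blanchet and Murthy \cite{BM}. This paper asks when the two approaches lead to the same model in continuous time.

We build on Fuhrmann et al.\ \cite{FKN}. Following Bartl et al.\ \cite{BEK}, they perturb the transition laws $\mu_h^x$ of a Markov process by means of a convex penalisation $\phi$. Up to a factor in the penalty that tends to one, their operators are
\begin{equation}\label{eq.I}
\big(I(h)f\big)(x)=\sup_{\nu\in\Pc_p(X)}\bigg(\int_X f\,\d\nu-h\,\phi\Big(\frac{\Wc_p(\mu_h^x,\nu)}{h}\Big)\bigg).
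\end{equation}
For processes $\psi_t(x)+Y_t$ with $e^{ct}$-Lipschitz maps $\psi_t$, they show that the iterates of $I(h)$ converge as $h\downarrow0$. The limit is a convex semigroup governed by
\begin{equation}\label{eq.pde}
\partial_tu=\mathcal Lu+\phi^*(|\nabla u|),
\end{equation}
where $\mathcal L$ is the reference generator. This is the Bellman equation for an uncertain drift, and it does not involve $p$. Nendel et al.\ \cite{NNPS} extended the result to controlled processes, and Fuhrmann et al.\ \cite{FKN26} treated general transport costs and martingale constraints. These works keep the additive form of the dynamics. Like the abstract theory of Blessing et al.\ \cite{BDKN}, they rely on Lipschitz estimates and on evaluating the generator at differentiable test functions.

Neither tool is available for a general diffusion. If the coefficients are merely measurable, the semigroup does not preserve Lipschitz continuity, smooth functions need not lie in the domain of the generator, and the linear equation may have several viscosity solutions, cf.\ Nadirashvili \cite{Nad}. We therefore assume only that the reference semigroup satisfies two-sided Gaussian bounds, and obtain the following picture.
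\begin{itemize}
\item On a complete geodesic doubling space with a $2$-Poincar\'e inequality, the iterates of $I(h)$ converge for every $p\ge2$ and every $\phi$ admitted in \cite{FKN}. The limit is the semigroup of mild solutions to \eqref{eq.pde}. For Wasserstein balls, this extends to some $p<2$. Under a Poincar\'e inequality with any finite exponent, it holds for $p>2$. This is our main result, Theorem \ref{thm.main}, combined with Proposition \ref{prop.G}.
\item On $\R^d$, the limit is the value function for drift uncertainty, see Theorem \ref{thm.drift}.
\item The order matters. For Wasserstein balls and $\mathcal L=\dv(a\nabla)$ on $\R^2$, the reduction holds for all symmetric $a$ with $K^{-1}\le a\le K$ if and only if
\[
p>\frac{2K}{K+1}.
\]
Otherwise, there are such a coefficient and dyadic steps $h_n\to0$ with $I(h_n)^{\lfloor t/h_n\rfloor}f\to\sup f$ for all $f\in\Cb$ and $t>0$, however small the level of uncertainty, see Theorem \ref{thm.plane}.
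\end{itemize}
Thus $2$ is the least order for which Wasserstein uncertainty reduces to drift uncertainty for all uniformly elliptic diffusions in divergence form. Our setting complements that of \cite{FKN}, as it does not cover jumps, deterministic flows, or infinite-dimensional state spaces.

The dependence on $p$ has a simple origin. The first-order gain from a Wasserstein perturbation is an $L^q$-norm of the gradient, with $q$ conjugate to $p$, cf.\ Bartl et al.\ \cite{BDOW}. For smooth functions, this norm localises to $|\nabla u(x)|$, and $q$ disappears. In a rough medium, the gradient can have peaks at all scales. A perturbation of low order can spend its whole budget on these peaks.

The convergence proof has two parts. In Section \ref{sec.slopes}, we derive an $L^q$-bound for maximal difference quotients from the Gaussian bounds, with conditional variances in place of a Dirichlet form. Its antecedents are the estimates of Meyers \cite{Mey} and Gehring \cite{Geh}, their versions for symmetric semigroups by Auscher and Coulhon \cite{AC} and Coulhon et al.\ \cite{CJKS}, and the differentiability theorems for weak solutions, cf.\ Haj{\l}asz and Strzelecki \cite{HS}. In Section \ref{sec.robust}, we enclose $I(h)$ between two discrete Duhamel schemes, which are controlled in Morrey spaces and have the same limit. This replaces both the monotonicity under refinement used in \cite{FKN} and the comparison principle. The oscillation argument follows Fabes and Stroock \cite{FS}, and the exponential transform for quadratic nonlinearities is classical, cf.\ \cite{LSU}. The planar threshold is conjugate to the integrability exponent of Astala \cite{Ast} and Leonetti and Nesi \cite{LN}. Our counterexample is built from the radial stretch of Meyers \cite{Mey}. For coefficients whose solutions are singular in every disc, see Astala et al.\ \cite{AFS}.

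Section \ref{sec.setup} contains the setup, and Sections \ref{sec.slopes} and \ref{sec.robust} contain the proof of convergence. Drift uncertainty and the critical order are treated in Section \ref{sec.remarks}. Examples follow in Section \ref{sec.examples}.

\section{Setup and basic properties}\label{sec.setup}

Let $(X,d)$ be a complete geodesic metric space with more than one point. Let $m$ be a Borel measure for which closed balls have measure $V(x,r):=m(B(x,r))\in(0,\infty)$. We write $\fint$ for averages and $\Cb$ for the bounded continuous functions. In $\Cb$, the notation $f_n\to f$ means uniformly bounded and locally uniform convergence. The $\alpha$-H\"older seminorm is $|v|_\alpha$, and $\|v\|_\alpha:=\|v\|_\infty+|v|_\alpha$. For $v\colon X\to\R$, let
\[
N_rv(x):=\sup_{0<d(x,z)\le r}\frac{|v(z)-v(x)|}{d(x,z)},\qquad Nv:=N_\infty v,\qquad|\nabla v|:=\lim_{r\downarrow0}N_rv.
\]
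The reference model is a Markov semigroup $T_tf(x)=\int f\,\d\mu_t^x$ with $\mu_0^x=\delta_x$. For $t>0$, the probability measures $\mu_t^x$ have jointly Borel densities $p_t(x,\cdot)$ with respect to $m$.

\begin{assumption}
There are $C_*\ge1$ and $\gamma\in(1,\infty)$ with the following properties.
\begin{enumerate}
\item[(A1)] For all balls $B=B(x,r)$ and all Lipschitz functions $v$,
\[
V(x,2r)\le C_*V(x,r),\qquad\fint_B\Big|v-\fint_Bv\Big|\le C_*r\Big(\fint_B|\nabla v|^\gamma\Big)^{1/\gamma}.
\]
\item[(A2)] For all $t\in(0,1]$ and $x,y\in X$,
\[
\frac{e^{-C_*d(x,y)^2/t}}{C_*V(x,\sqrt t)}\le p_t(x,y)\le\frac{C_*e^{-d(x,y)^2/(C_*t)}}{V(x,\sqrt t)}.
\]
\end{enumerate}
\end{assumption}

Under (A1), closed balls are compact. We use two further consequences of (A1), for which \cite{HKST} is a general reference. By Cheeger \cite[Theorem 6.1]{Che}, every bounded upper gradient of a Lipschitz function $v$ is at least $|\nabla v|$ a.e. By Keith and Zhong \cite{KZ}, if (A1) holds with $\gamma=2$, then it holds with some $\gamma<2$, with constants depending only on $C_*$. Up to the end of Section \ref{sec.slopes}, the constants $c,C>0$ depend only on $C_*$, $\gamma$, and the exponents involved, unless stated otherwise.

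\begin{remark}\label{rem.P}
For $g\ge0$, let $P_rg(x):=V(x,r)^{-1}\int e^{-d(x,y)/r}g(y)\,m(\d y)$. Parts a) and b) below follow from doubling, (A2), and Fubini's theorem.
\begin{enumerate}
\item[a)] We have $P_r1\le C$ and $P_rg(y)\le Ce^{2d(x,y)/r}P_rg(x)$. For $\rho\le r$, we have $\fint_{B(x,r)}P_\rho g\le CP_{2r}g(x)$.
\item[b)] Let $A\ge1$ and $0\le t\le Ar^2\wedge1$. Then $\fint_{B(x,r)}T_tg\le C_AP_rg(x)$. If also $t\ge r^2/A$, then
\[
C_A^{-1}\fint_{B(x,r)}g\le T_tg(y)\le C_AP_rg(x)\quad\text{for all }y\in B(x,r).
\]
In particular, for continuous $f$ and $t\in(0,1]$,
\begin{equation}\label{eq.Sigma}
|f|\le T_t\Sigma_tf,\quad\text{where }\Sigma_tf(y):=C_1\sup_{B(y,\sqrt t)}|f|.
\end{equation}
\item[c)] We write $g_n\Rightarrow g$ if $g_n\to g$ in $L^1_\loc$ and $\sup_{n,x}\fint_{B(x,1)}|g_n|<\infty$. In this case, $P_r|g_n-g|\to0$ for fixed $r$. Moreover, if $r_n\to0$, then the functions
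\[
y\mapsto\big(P_{r_n}|g_n-g(y)|\big)(y)
\]
tend to zero in $L^1_\loc$. Indeed, points at distance more than one from $y$ contribute $o(1)$, the $P_r$ are uniformly bounded on $L^1$, and the claim is clear if $g_n=g$ is continuous with compact support.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem.diff}
There is $c_0>0$ such that the following holds for all $v\in\Cb$ with $Nv<\infty$ a.e.
\begin{enumerate}
\item[a)] For a.e.\ $x$, we have $r^{-1}\big(\max_{B(x,r)}v-v(x)\big)\to|\nabla v|(x)$ as $r\downarrow0$.
\item[b)] For a.e.\ $x$, there is $h_x>0$ such that, for all $h\le h_x$, $w\in\Cb$, $c\in\R$, and $\delta\in(0,\infty]$,
\[
\frac1hT_h\big((|w-c|\wedge\delta)^2\big)(x)\ge c_0\min\Big\{\big(|\nabla v|-8N_{\sqrt h}(w-v)\big)^+(x),\frac\delta{\sqrt h}\Big\}^2.
\]
\item[c)] If $Nv\in L^\gamma_\loc$, then $v$ satisfies the Poincar\'e inequality in {\rm(A1)}.
\end{enumerate}
\end{lemma}

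\begin{proof}
Let $E_n:=\{Nv\le n\}$ and $v_n:=\sup_z(v(z)-nd(\cdot,z))$. Then $v_n$ is $n$-Lipschitz and equals $v$ on $E_n$, so that $|v-v_n|\le2n\dist(\cdot,E_n)$. By doubling, $\dist(z,E)=o(d(x,z))$ as $z\to x$ at every density point $x$ of a set $E$. Hence $|\nabla(v-v_n)|=0$ a.e.\ on $E_n$. This gives c), because $v_n\to v$ and $n^\gamma m(B\setminus E_n)\to0$ for every ball $B$.

It also reduces a) to Lipschitz functions. For these, the lower limit of the quotient in a) is an upper gradient. Indeed, along a curve parametrised by arc length, one may move in the direction in which $v$ increases. By Cheeger's theorem, the lower limit is at least $|\nabla v|$ a.e. The upper limit is at most $|\nabla v|$.

For b), assume that $\ell:=|\nabla v|(x)\in(0,\infty)$ and that a) holds at $x$. We may also assume that $x$ is a density point of each set $\{N_{1/n}v\le\ell'\}$, with $\ell'$ rational, that contains it. Taking $\ell'\in(\ell,2\ell)$, we find $|v(z)-v(z')|\le2\ell d(z,z')+o(r)$ on $B(x,r)$. By a), some $z\in B(x,r/2)$ satisfies $v(z)-v(x)\ge\ell r/2-o(r)$. So, for small $r=\sqrt h$, the values of $v$ on $B(z,r/20)$ exceed those on $B(x,r/20)$ by at least $\ell r/4$. On one of these two balls, $|w-c|\ge r(\ell-8N_r(w-v)(x))/8$. Both have $\mu_h^x$-measure bounded below by a positive constant.
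\end{proof}

We also need slopes of less regular functions. Suppose that almost all of $X$ is covered by countably many Borel sets, on each of which $v$ agrees with a Lipschitz function $\tilde v$. On each such set, we put $|\nabla v|:=|\nabla\tilde v|$. By the density argument above, this is well-defined a.e., is subadditive, and agrees with the earlier definition if $Nv<\infty$ a.e. We use this meaning of $|\nabla v|$ from now on. Considering the sets $\{H\le\ell\}$ for rational $\ell$, one sees that, for $H$ finite a.e.,
\begin{equation}\label{eq.Haj}
|v(x)-v(y)|\le d(x,y)\big(H(x)+H(y)\big)\text{ for all }x\ne y\quad\text{implies}\quad|\nabla v|\le2H\text{ a.e.}
\end{equation}
On $\R^d$, the same procedure defines a vector $\nabla v$. For Sobolev functions, it is the weak gradient.

\begin{lemma}\label{lem.holder}
For $\la,M\ge1$, there are $\alpha'\in(0,1)$ and $C$, depending also on $\la$ and $M$, with the following property. If $u\colon[0,t_0]\times X\to[-M,M]$ is Borel and
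\begin{equation}\label{eq.class}
T_hu(t)\le u(t+h)\le\la h+\la^{-1}\log T_he^{\la u(t)}\quad\text{for }0\le t<t+h\le t_0,
\end{equation}
then $|u(t)|_{\alpha'}\le C(t\wedge1)^{-\alpha'/2}$ for all $t\in(0,t_0]$.
\end{lemma}

\begin{proof}
Fix $(t,x)$. Let $r_j:=\theta^j\sqrt{t\wedge1}$ and $Q_j:=[t-r_j^2,t]\times B(x,r_j)$. For suitable $\theta,\delta\in(0,\frac12]$, we construct nested intervals $J_j\supset u(Q_j)$ of length $\omega_j=2M(1-\delta)^j$, starting from $J_0=[-M,M]$. This proves the claim.

Given $J_j=[a,b]$, let $v:=u(t-2r_{j+1}^2)$. For $y\notin B(x,r_j)$, let $i\ge0$ be the least index with $d(x,y)>r_{i+1}$. Then $v(y)\in J_i$, so that
\[
\dist(v(y),J_j)\le2^{j-i}\omega_j\le\omega_j\frac{d(x,y)}{r_{j+1}}\le\theta\omega_j\frac{d(x,y)^2}{r_{j+1}^2}.
\]
Thus $T_h\dist(v,J_j)\le C\theta\omega_j$ on $B(x,r_{j+1})$ for $h\in[r_{j+1}^2,2r_{j+1}^2]$.

If $v\ge\frac{a+b}2$ on at least half of $B(x,r_{j+1})$, then \eqref{eq.class} and Remark \ref{rem.P} b) give $u\ge a+(c-C\theta)\omega_j$ on $Q_{j+1}$. Otherwise, we use $\log y\le y-1$ and $h\le2\theta^{2j+2}\le\theta\omega_j$. On $Q_{j+1}$, they give
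\[
u\le b+\la h+e^{2\la M}T_h(v-b)^+-e^{-2\la M}T_h(b-v)^+\le b-(c-C\theta)\omega_j.
\]
It remains to choose $\delta=c/2$ and $\theta$ small.
\end{proof}

Let $\alpha_0$ be the exponent obtained for $\la=M=1$. By Jensen's inequality, the lemma applies to $u(t)=T_tf$ with $|f|\le1$. Hence, for all bounded Borel functions $f$,
\begin{equation}\label{eq.holder}
\|T_tf\|_\alpha\le C(t\wedge1)^{-\alpha/2}\|f\|_\infty\quad\text{for }0<\alpha\le\alpha_0.
\end{equation}
By (A2), we also have $\|T_tv-v\|_\infty\le Ct^{\alpha/2}|v|_\alpha$ for $t\le1$. In particular, $T_tf(x)$ is jointly continuous for $t>0$.

\section{Slopes of the reference semigroup}\label{sec.slopes}

\begin{definition}
Let $q\in(1,\infty)$. We say that $(G_q)$ holds if there is $C$ such that
\[
\Big(\fint_{B(x,r)}\big(N_rT_{r^2}f\big)^q\Big)^{1/q}\le\frac Cr\,P_r|f|(x)
\]
for all $x\in X$, $r\in(0,1]$, and bounded Borel functions $f$.
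\end{definition}

By truncation and Fatou's lemma, the inequality extends to all $f$ with $P_r|f|<\infty$.

\begin{proposition}\label{prop.G}
Property $(G_q)$ holds for all $q<2$. If $\gamma\le2$, it holds for all $q\le q_0$, where $q_0>2$ depends only on $C_*$.
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to a space-time estimate.} Fix $x_0\in X$ and $R\in(0,1]$. Let $W:=e^{d(x_0,\cdot)/R}$ and $U_0:=[\frac{R^2}4,\frac{R^2}2]\times B(x_0,R)$. We will show that, for bounded $f$ with $|f|\le W^4$ and $u(t):=T_tf$,
\begin{equation}\label{eq.spacetime}
\Big(\fint_{U_0}(N_Ru)^q\Big)^{1/q}\le\frac CR.
\end{equation}
To see that this suffices, let $f_y:=p_{R^2/4}(\cdot,y)$. This function is bounded, and $f_y\le CV(x_0,R)^{-1}W(y)^{-3}W^4$. For bounded $F$ and every $t\in[\frac{R^2}4,\frac{R^2}2]$,
\[
T_{R^2}F=\int T_tf_y\cdot T_{3R^2/4-t}F(y)\,m(\d y),\qquad|T_{3R^2/4-t}F|\le CW^2P_R|F|(x_0).
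\]
Apply $N_R$ and take the normalised $L^q(U_0)$-norm. Minkowski's inequality, \eqref{eq.spacetime}, and $\int W^{-1}\,\d m\le CV(x_0,R)$ then give $(G_q)$.

We equip $\R\times X$ with the metric $\max\{|t-t'|^{1/2},d(x,x')\}$ and the doubling measure $\d t\,\d m$, which we denote by $|\cdot|$. Balls are written $Q(z,r)$, and $\Mc$ is the centred maximal operator. Note that $|u(t)|\le CW^4$ for $t\le R^2$.

\emph{Step 2: An energy inequality.} Let $\Gamma_\ep v:=\ep^{-1}(T_\ep v^2-(T_\ep v)^2)\ge0$. Telescoping gives
\begin{equation}\label{eq.variance}
T_{n\ep}u(s)^2-\big(T_{n\ep}u(s)\big)^2=\ep\sum_{j=0}^{n-1}T_{(n-1-j)\ep}\Gamma_\ep u(s+j\ep).
\end{equation}
For $z=(t,x)$ with $t\in J:=(\frac{R^2}8,\frac{3R^2}4)$ and $r\le R/20$, put
\[
D(z,r):=\frac1r\fint_{t-4r^2}^{t-3r^2}\inf_{c\in\R}P_r|u(s')-c|(x)\,\d s'\le\frac CrW(x)^4.
\]
We claim that, for $\ep\le r^2/2$,
\begin{equation}\label{eq.cacc}
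\osc_{B(x,r)}u(t)\le CrD(z,r)\qquad\text{and}\qquad\fint_{Q(z,r)}\Gamma_\ep u\le CD(z,r)^2.
\end{equation}
For $s'\in[t-4r^2,t-3r^2]$ and $s\in[t-2r^2,t]$, Remark \ref{rem.P} yields
\[
|u(s)-c|\le Ce^{2d(x,\cdot)/r}P_r|u(s')-c|(x).
\]
This proves the first bound. For $n\ep\in[4r^2,5r^2]$, it also shows that the variance on the left of \eqref{eq.variance} is at most $Cr^2D(z,r)^2$ at $x$. Average \eqref{eq.variance} over $s\in[t-r^2-\ep,t-r^2]$. The times $s+j\ep$ then cover $[t-r^2,t+r^2]$, and for these times $(n-1-j)\ep\in[r^2,5r^2]$. The lower bound in Remark \ref{rem.P} b) gives the second inequality in \eqref{eq.cacc}.

Let $e_\ep:=W^{-9}\Gamma_\ep u$ on $J\times X$ and $e_\ep:=0$ elsewhere. Cover $J\times X$ by balls of radius $R/20$ with bounded overlap. For small $\ep$, \eqref{eq.cacc} gives
\begin{equation}\label{eq.mass}
\int e_\ep\le C\int W^{-1}\,\d m\le CR^{-2}|U_0|.
\end{equation}

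\emph{Step 3: The case $q<2$.} By (A2), there is a constant $\kappa\ge1$ with the following property. If $y,x'\in B(x,r)$, $\tau\in[r^2,2r^2]$, and $\tau'\in[\kappa r^2,2\kappa r^2]\cap(0,1]$, then $p_\tau(y,\cdot)\le Cp_{\tau'}(x',\cdot)$.

Let $z=(t,x)\in U_0$ and $\sqrt\ep\le r\le R/\Lambda$, with a large constant $\Lambda\ge20$. Choose $n$ with $n\ep\in[\kappa r^2,2\kappa r^2]$. For $s\in[t-2r^2,t-r^2]$, $x'\in B(x,r)$, and $c:=T_{n\ep}u(s)(x')$,
\[
\Big(\osc_{B(x,r)}u(t)\Big)^2\le4\sup_{B(x,r)}T_{t-s}(u(s)-c)^2\le CT_{n\ep}(u(s)-c)^2(x').
\]
Insert \eqref{eq.variance} and average over $x'$ and $s$. By Remark \ref{rem.P} b),
\[
\Big(\osc_{B(x,r)}u(t)\Big)^2\le C\int_{t-2r^2}^{t+2\kappa r^2}P_r\Gamma_\ep u(\tau)(x)\,\d\tau\le C\int_{t-2r^2}^{t+2\kappa r^2}P_{2r}e_\ep(\tau)(x)\,\d\tau\le Cr^2\Mc e_\ep(z).
\]
The last step is a decomposition into dyadic annuli. For $r\in[R/\Lambda,R]$, the oscillation is at most $C$. Hence
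\[
(N_Ru)^2\le CR^{-2}+C\liminf_{n\to\infty}\Mc e_{1/n}\quad\text{on }U_0.
\]
The weak type inequality for $\Mc$, \eqref{eq.mass}, and Fatou's lemma give $|U_0\cap\{N_Ru>\la/R\}|\le C\la^{-2}|U_0|$. This proves \eqref{eq.spacetime} for $q<2$. Varying $x_0$ and $R$ and shifting time, we also see that $Nu\in L^q_\loc((0,\infty)\times X)$ for all $q<2$.

\emph{Step 4: The case $\gamma\le2$.} We may assume that $\gamma<2$. By Step 3, all of Lemma \ref{lem.diff} applies to $u(t)$ for a.e.\ $t$. Part b) with $w=v$, Fatou's lemma, and \eqref{eq.cacc} give
\begin{equation}\label{eq.cacc2}
\fint_{Q(z,r)}|\nabla u|^2\le CD(z,r)^2.
\end{equation}
Let $U:=J\times\{d(x_0,\cdot)<2R\}$, let $\eta\le R$ be the distance to the complement of $U$, and put $G:=\eta|\nabla u|$. We claim that
\begin{equation}\label{eq.reverse}
\eta(z)D(z,r)\le C\big(\Mc G^\gamma(z)\big)^{1/\gamma}+C\quad\text{for }z\in U\text{ and }r\le\eta(z)/\Lambda.
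\end{equation}
Let $B_j:=B(x,2^jr)$, and let $c(s')$ be the mean of $u(s')$ over $B_0$. Then
\[
D(z,r)\le\sum_{j\ge1}C^je^{-2^{j-1}}A_j,\qquad A_j:=\frac1r\fint_{t-4r^2}^{t-3r^2}\fint_{B_j}|u(s')-c(s')|\,\d m\,\d s'.
\]
If $2^jr\le\eta(z)/2$, then $\eta\ge\eta(z)/2$ on $Q(z,2^jr)$. Doubling and the Poincar\'e inequality on $B_j$ give $\eta(z)A_j\le C^j(\Mc G^\gamma(z))^{1/\gamma}$. For the other $j$, we have $\eta(z)/r\le2^{j+1}$ and $|u|\le Ce^{2^{j-2}}$ on $B_j$. Summing over $j$ proves \eqref{eq.reverse}.

Now let $z\in\R\times X$ and $r>\eta(z)/\Lambda$, and put $\rho:=r\wedge(R/20)$. Then $\eta\le C\rho$ on $Q(z,r)$. Cover $Q(z,r)\cap U$ by balls of radius $\rho$ with centres in this set and bounded overlap. From \eqref{eq.cacc2}, we obtain $\fint_{Q(z,r)}G^2\le C$. Together with \eqref{eq.cacc2} and \eqref{eq.reverse}, this shows that
\[
\Mc G^2\le C(\Mc G^\gamma)^{2/\gamma}+C\quad\text{everywhere},
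\]
and that the averages of $G^2$ over balls of radius at least $R$ are bounded by a constant.

We conclude by Gehring's argument. Let $\la\ge\la_0$, with a large constant $\la_0$. Almost every point of $\{G>\la\}$ is the centre of a ball $Q$ of radius less than $R$ with $\fint_QG^2>\la^2\ge\fint_{5Q}G^2$. Such a ball lies in $\{\Mc G^2>c\la^2\}$. The Vitali covering lemma and the weak type inequality yield
\[
\int_{\{G>\la\}}G^2\le C\la^2\big|\{\Mc G^\gamma>c\la^\gamma\}\big|\le C\la^{2-\gamma}\int_{\{G>c\la\}}G^\gamma.
\]
Multiply by $\delta\la^{\delta-1}$, with $\delta\in(0,1)$, and integrate over $(\la_0,n)$. This gives
\[
\int G^2(G\wedge n)^\delta\le\la_0^\delta\int G^2+C\delta\int G^2(G\wedge n)^\delta.
\]
For small $\delta$, we absorb the last term and let $n\to\infty$, so that $\int G^{2+\delta}\le C|U_0|$. On $U_0$, we have $\eta\ge R/3$. There, \eqref{eq.cacc} and \eqref{eq.reverse} give $RN_Ru\le C(\Mc G^\gamma)^{1/\gamma}+C$. The maximal inequality now proves \eqref{eq.spacetime} with $q_0=2+\delta$.
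\end{proof}

\section{Wasserstein robust semigroups}\label{sec.robust}

Let $p\in(1,\infty)$ and $q:=p/(p-1)$. Let $\Pc_p(X)$ be the set of probability measures with finite $p$-th moment, equipped with the Wasserstein distance $\Wc_p$. A \emph{penalisation} is a convex lower semicontinuous function $\phi\colon[0,\infty)\to[0,\infty]$ with $\phi(0)=0$. Its conjugate is $\phi^*(w):=\sup_{\xi\ge0}(\xi w-\phi(\xi))$. For $h\in(0,1]$ and $f\in\Cb$, we define $I(h)f$ by \eqref{eq.I}.

\begin{remark}\label{rem.I}
The operator $I(h)$ is convex and monotone, $I(h)0=0$, and $I(h)(f+c)=I(h)f+c$ for constants $c$. Hence it is a contraction for $\|\cdot\|_\infty$.

If $f$ is $L$-Lipschitz, then the supremum in \eqref{eq.I} is an $L$-Lipschitz function of the centre $\mu_h^x\in\Pc_p(X)$. Indeed, $\Pc_p(X)$ is geodesic, cf.\ \cite[Chapter 7]{Vil}. If the centre moves by $\ep$, then moving $\nu$ by at most $\ep$ towards the new centre avoids any increase of the penalty. By \eqref{eq.holder} and (A2), the map $x\mapsto\mu_h^x$ is uniformly continuous for $\Wc_p$. So $I(h)$ preserves bounded uniformly continuous functions. It also preserves $\Cb$, since the measures $\nu$ with penalty at most $2\|f\|_\infty$ form a tight family as $x$ ranges over a ball.
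\end{remark}

\begin{assumption}\label{ass.p}
In this section, we assume that $(G_q)$ holds, together with one of the following.
\begin{enumerate}
\item[(i)] $p\ge2$ and $\liminf_{\xi\to\infty}\phi(\xi)/\xi^p>0$. We then put $k:=q$ and $\rho(h):=\sqrt h$.
\item[(ii)] $p<2$ and $\dom\phi:=\{\phi<\infty\}$ is bounded. We then put $k:=1$ and $\rho(h):=h^{1/q}$.
\end{enumerate}
\end{assumption}

The growth condition in (i) follows from the standing assumption in \cite{FKN}. Both cases include Wasserstein balls, for which $\phi$ vanishes on a bounded interval and is infinite elsewhere. In both cases, $1\le k\le q\wedge2$ and $\rho(h)=h^{1/2}\vee h^{1/q}$. Moreover, $0\le\phi^*(w)\le C(1+w)^k$. By convexity, the one-sided derivatives of $\phi^*$ at $w$ are at most $C(1+w)^{k-1}$.

Let $\alpha\in(0,\alpha_0]$ and $R\in(0,\frac12]$. Put $\beta:=1-\alpha$ and $\sigma:=1-\frac\alpha2$. For $j\in[1,q]$ and $v,f\in\Cb$, we define
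\begin{gather*}
[g]_j:=\sup_{x\in X,\;r\le R}r^{j\beta}\Big(\fint_{B(x,r)}|g|^{q/j}\Big)^{j/q},\qquad\|v\|_{(h)}:=\|v\|_\alpha+[N_{\rho(h)}v]_1,\\
\tn f:=\sup\big\{\|T_tf\|_{(h)}\colon0<h\le R^2,\ t\ge h\big\}.
\end{gather*}
Slopes will be measured in $[\cdot]_1$ and source terms in $[\cdot]_k$. From now on, $C$ may also depend on $p$, $\phi$, $\alpha$, and the constant in $(G_q)$. In Lemmas \ref{lem.smooth} and \ref{lem.cons}, it does \emph{not} depend on $R$.

For $r\le R$, Remark \ref{rem.P} a) and Jensen's inequality give the first two of the bounds
\begin{equation}\label{eq.Morrey}
\big\|P_r|g|\big\|_\infty\le Cr^{-j\beta}[g]_j,\qquad\big[P_r|g|\big]_j\le C[g]_j,\qquad\big[P_r|g|\big]_1\le Cr^{-(j-1)\beta}[g]_j.
\end{equation}
The third follows from these, since $[g]_1\le\|g\|_\infty^{1-1/j}[g]_j^{1/j}$. In particular, $[T_tg]_j\le C[g]_j$ for all $t\ge0$.

\begin{lemma}\label{lem.smooth}\
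\begin{enumerate}
\item[a)] For $t>0$, $\tau:=t\wedge R^2$, and $h\le\tau$,
\[
\|T_tF\|_{(h)}+\big[N_{\sqrt\tau}T_tF+\tau^{-1/2}|T_tF|\big]_1\le C\tau^{-\sigma}[F]_k.
\]
\item[b)] If $\|T_tv\|_\alpha\le A$ for all $t\ge0$, then $\|T_tv\|_{(h)}\le CA$ for all $t\ge R^2$ and $h\le R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $(G_q)$ to $w-w(x)$, and use the H\"older seminorm for distances larger than $r$. We obtain
\begin{equation}\label{eq.small}
r^\beta\Big(\fint_{B(x,r)}(NT_{r^2}w)^q\Big)^{1/q}\le C|w|_\alpha+|T_{r^2}w|_\alpha.
\end{equation}
With $w=T_{t-r^2}v$, this proves b).

For a), we may assume that $t=\tau$ and $[F]_k=1$. Note that $\alpha+k\beta=1+(k-1)\beta\le2\sigma$. Hence \eqref{eq.Morrey} and \eqref{eq.holder} give
\[
\|T_tF\|_\infty\le Ct^{-k\beta/2},\qquad\|T_tF\|_\alpha\le Ct^{-\sigma},\qquad t^{-1/2}\big[P_{\sqrt t}|F|\big]_1\le Ct^{-\sigma}.
\]
The last bound controls $t^{-1/2}|T_tF|$. On balls of radius $r\le\sqrt t/2$, the required bound for $N_{\sqrt t}T_tF$ follows from \eqref{eq.small} with $w=T_{t-r^2}F$. For larger $r$, we cover $B(x,r)$ by balls of radius $\sqrt t$ and use $(G_q)$ to get
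\[
\fint_{B(x,r)}(N_{\sqrt t}T_tF)^q\le Ct^{-q/2}\fint_{B(x,3r)}\big(P_{\sqrt t}|F|\big)^q\le C\big(t^{-\sigma}r^{-\beta}\big)^q.
\]
In case (i), the proof is complete because $\rho(h)\le\sqrt t$. In case (ii), distances larger than $\sqrt t$ contribute at most $2t^{-1/2}\|T_tF\|_\infty\le Ct^{-\sigma}$, because $k=1$.
\end{proof}

We call $f\in\Cb$ \emph{regular} if $\tn f<\infty$ for some $\alpha$ and $R$. By part a), the vector space
\[
\Dc:=\{T_\delta f\colon\delta>0,\ f\text{ bounded and Borel}\}
\]
consists of regular functions. Every $f\in\Cb$ is the limit of $T_\delta f\in\Dc$ as $\delta\downarrow0$.

A \emph{Duhamel function} on $[0,t_0]$ is a function of the form
\begin{equation}\label{eq.duhamel}
u(t)=T_tf+w(t),\qquad w(t):=\int_0^tT_{t-s}F(s)\,\d s,
\end{equation}
with $\tn f<\infty$ and a Borel source $F$ such that $\sup_s[F(s)]_k<\infty$. With $\tau:=(t-s)\wedge R^2$, the function $w(t)$ satisfies the hypothesis of \eqref{eq.Haj} for
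\begin{equation}\label{eq.H}
H=\int_0^t\big(N_{\sqrt\tau}T_{t-s}F(s)+\tau^{-1/2}|T_{t-s}F(s)|\big)\,\d s.
\end{equation}
Lemma \ref{lem.smooth} a) therefore gives
\begin{equation}\label{eq.w}
\tn{w(t)}+\big[|\nabla w(t)|\big]_1\le C\int_0^t\big((t-s)\wedge R^2\big)^{-\sigma}[F(s)]_k\,\d s.
\end{equation}
Thus $u$ is continuous, and $\tn{u(t)}$ and $[|\nabla u(t)|]_1$ are bounded. Applied on $[t-\delta,t]$, the estimate shows that
\begin{equation}\label{eq.gradlimit}
|\nabla T_\delta u(t-\delta)|\to|\nabla u(t)|\quad\text{in }L^q_\loc\text{ as }\delta\downarrow0.
\end{equation}
The rate is independent of $t$, so that $|\nabla u|$ has a jointly Borel version.

\begin{definition}
A \emph{mild solution} to \eqref{eq.pde} is a function which, for some $\alpha$ and $R$, is a Duhamel function with source $F=\phi^*(|\nabla u|)$ on bounded time intervals.
\end{definition}

There is at most one mild solution with a given initial value. Indeed, the notion is preserved when $\alpha$ or $R$ decreases, so that two solutions $u,\tilde u$ can be measured in the same norms. H\"older's inequality gives $[F-\tilde F]_k\le C'[|\nabla(u-\tilde u)|]_1$, where $C'$ depends on the two solutions. By \eqref{eq.w}, they agree on successive short intervals of equal length.

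We now compare $I(h)$ with two schemes of Duhamel type. For $h\le R^2$ and $\|v\|_{(h)}<\infty$, let
\[
\Delta_hv:=\frac{I(h)v-T_hv}h,\qquad\Phi_h^\pm v:=\phi^*(N_{\rho(h)}v)\pm\Sigma_h\big(\Delta_hv-T_h\phi^*(N_{\rho(h)}v)\big).
\]
By \eqref{eq.Sigma},
\begin{equation}\label{eq.sandwich}
T_h\big(v+h\Phi_h^-v\big)\le I(h)v\le T_h\big(v+h\Phi_h^+v\big).
\end{equation}
The outer terms lie in the range of $T_h$, so that Lemma \ref{lem.smooth} applies to them. We never need a slope estimate for $I(h)v$ itself.

\begin{definition}
Let $h_n\to0$ and $\sup_n\|v_n\|_{(h_n)}<\infty$. Suppose that there are $v^\delta\in\Cb$ with $Nv^\delta\in L^q_\loc$ such that, for every ball $B$,
\begin{equation}\label{eq.limslope}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\big\|N_{\rho(h_n)}(v_n-v^\delta)\big\|_{L^q(B)}=0.
\end{equation}
By subadditivity, $|\nabla v^\delta|$ is then Cauchy in $L^q_\loc$. Its limit $g$ is called the \emph{limiting slope} of $(v_n)$.
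\end{definition}

Since $N_rv^\delta\downarrow|\nabla v^\delta|$ as $r\downarrow0$, we then have $N_{\rho(h_n)}v_n\to g$ in $L^q_\loc$.

\begin{lemma}\label{lem.cons}\
\begin{enumerate}
\item[a)] If $\|v\|_{(h)}\le L$ and $h$ is small, depending on $L$ and $R$, then $[\Phi_h^\pm v]_k\le C(1+L)^k$.
\item[b)] If $(v_n)$ has limiting slope $g$, then $\Phi_{h_n}^\pm v_n\Rightarrow\phi^*(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=\rho(h)$ and $G:=(T_h(N_\rho v)^q)^{1/q}$. For all $y,z\in X$,
\[
v(z)-v(y)\le N_\rho v(y)\,d(y,z)+L\rho^{\alpha-p}d(y,z)^p.
\]
We integrate against an optimal coupling of $\mu_h^x$ and $\nu$, where $\Wc_p(\mu_h^x,\nu)=h\xi$. H\"older's inequality and $\rho^p\ge h^{p-1}$ give
\[
0\le\Delta_hv\le\sup_{\xi\ge0}\big(\xi G+L\rho^\alpha\xi^p-\phi(\xi)\big).
\]
Let $L\rho^\alpha$ be small. By Assumption \ref{ass.p}, the bracket is then negative unless $\xi^p\le C(1+G)^k$. Hence
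\begin{equation}\label{eq.upper}
0\le\Delta_hv\le\phi^*(G)+CL\rho^\alpha(1+G)^k.
\end{equation}
Since $k\le q$, we also have $T_h\phi^*(N_\rho v)\le C(1+G)^k$. By Remark \ref{rem.P} b),
\begin{equation}\label{eq.dom}
\Sigma_h\big(\Delta_hv-T_h\phi^*(N_\rho v)\big)\le C\big(1+P_{\sqrt h}(N_\rho v)^q\big)^{k/q}.
\end{equation}
Part a) follows from \eqref{eq.Morrey} with $j=q$.

For b), let $\xi\in\dom\phi$ and $\psi_n^\xi:=h_n^{-1}(\max_{B(\cdot,h_n\xi)}v_n-v_n)$. We transport each point measurably to a maximiser within distance $h_n\xi$, and obtain
\begin{equation}\label{eq.lower}
\Delta_{h_n}v_n\ge T_{h_n}\psi_n^\xi-\phi(\xi).
\end{equation}
For large $n$, replacing $v_n$ by $v^\delta$ changes $\psi_n^\xi$ by at most $\xi N_{\rho(h_n)}(v_n-v^\delta)$. So Lemma \ref{lem.diff} a) and dominated convergence give $\psi_n^\xi\Rightarrow\xi g$. Moreover, $(N_\rho v_n)^q\Rightarrow g^q$ and $\phi^*(N_\rho v_n)\Rightarrow\phi^*(g)$.

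Let $\xi$ range over a countable dense subset of $\dom\phi$. By Remark \ref{rem.P} b) and c), every subsequence has a further subsequence with the following property. For a.e.\ $y$, uniformly on $B(y,\sqrt{h_n})$,
\[
T_{h_n}\psi_n^\xi\to\xi g(y),\qquad T_{h_n}(N_\rho v_n)^q\to g(y)^q,\qquad T_{h_n}\phi^*(N_\rho v_n)\to\phi^*(g(y)).
\]
By \eqref{eq.upper} and \eqref{eq.lower}, $\Delta_{h_n}v_n\to\phi^*(g(y))$ in the same sense. Thus the left-hand side of \eqref{eq.dom} tends to zero a.e.\ along this subsequence. The right-hand side is locally uniformly integrable by Remark \ref{rem.P} c), which proves b).
\end{proof}

In what follows, $h$ tends to zero along a sequence, and we suppress the dependence of $v_j$ and $\Phi_j$ on $h$.

\begin{lemma}\label{lem.compact}
Let $v_{j+1}=T_h(v_j+h\Phi_j)$ for $(j+1)h\le t_0$. Assume that $\|v_j\|_{(h)}$ and $[\Phi_j]_k$ are bounded uniformly in $j$ and $h$. Along a subsequence, the following holds.
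\begin{enumerate}
\item[a)] There is a continuous function $u$ with $v_j\to u(t)$ whenever $jh\to t$.
\item[b)] For $t\in(0,t_0)$, the sequence $v_{\lfloor t/h\rfloor}$ has limiting slope $g(t)=\lim_{\delta\downarrow0}|\nabla T_\delta u(t-\delta)|$.
\item[c)] If $F$ is Borel and $\Phi_{\lfloor s/h\rfloor}\Rightarrow F(s)$ for a.e.\ $s$, then \eqref{eq.duhamel} holds with $f=u(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem.smooth} a), there is $C'$ such that
\begin{equation}\label{eq.discrete}
\|v_j-T_{lh}v_{j-l}\|_{(h)}=\Big\|\sum_{i=1}^lhT_{ih}\Phi_{j-i}\Big\|_{(h)}\le C'(lh)^{1-\sigma}\quad\text{for }lh\le R^2.
\end{equation}
With the uniform H\"older bound, this gives equicontinuity in space and time. Part a) follows from the Arzel\`a--Ascoli theorem.

For b), let $\delta<t\wedge R^2$, $v^\delta:=T_\delta u(t-\delta)$, $j=\lfloor t/h\rfloor$, and $l=\lceil\delta/h\rceil$. Then
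\[
T_{lh}v_{j-l}-v^\delta=T_\delta\big(T_{lh-\delta}v_{j-l}-u(t-\delta)\big),
\]
and the bracket tends to zero in $\Cb$. By $(G_q)$, we have $Nv^\delta\in L^q_\loc$ and $N_{\sqrt\delta}(T_{lh}v_{j-l}-v^\delta)\to0$ in $L^q_\loc$. Together with \eqref{eq.discrete}, this proves \eqref{eq.limslope}. The rate $\delta^{1-\sigma}$ is uniform in $t$, so that $g$ has a jointly Borel version.

For c), write $v_j=T_{jh}v_0+\sum_{i<j}hT_{(j-i)h}\Phi_i$. For a.e.\ $s<t$ and $i=\lfloor s/h\rfloor$, the terms $T_{(j-i)h}\Phi_i$ converge pointwise to $T_{t-s}F(s)$. They are bounded by $C'((j-i)h\wedge R^2)^{-\sigma}$, so that we may pass to the limit in the sum.
\end{proof}

The next lemma takes the place of the chain rule and of the maximum principle.

\begin{lemma}\label{lem.entropy}
Let $u$ be a Duhamel function whose source satisfies $F\le a+\frac{c_0\la}6|\nabla u|^2$ a.e., with constants $a\ge0$ and $\la>0$. Then
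\[
u(t)\le a(t-s)+\la^{-1}\log T_{t-s}e^{\la u(s)}\quad\text{for }0\le s<t\le t_0.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem.compact} applies to $v_j:=T_hu(jh)$ and $\Phi_j:=\frac1h\int_0^hT_{h-r}F(jh+r)\,\d r$, with limit $u$. Let
\[
\Gamma_j(x):=\frac1hT_h\big((|v_j-T_hv_j(x)|\wedge\la^{-1})^2\big)(x),\qquad E_j:=\Big(2(T_h\Phi_j-a)^+-\frac\la3\Gamma_j\Big)^+.
\]
The inequality $e^y\ge1+y+\frac13(|y|\wedge1)^2$ gives $T_he^{\la v_j}\ge e^{\la T_hv_j}(1+\frac13\la^2h\Gamma_j)$. Moreover, $h\|T_h\Phi_j\|_\infty\to0$ uniformly in $j$, and $e^y\le1+2y^+$ for $y\le1$. Hence, for small $h$,
\begin{equation}\label{eq.exp}
e^{\la(v_{j+1}-ah)}\le e^{\la T_hv_j}\big(1+2\la h(T_h\Phi_j-a)^+\big)\le T_he^{\la v_j}+C'hE_j.
\end{equation}

Let $j=\lfloor r/h\rfloor$. For a.e.\ $r$, Lebesgue's differentiation theorem in $L^1_\loc$ and Remark \ref{rem.P} give $\Phi_j\Rightarrow F(r)$. Thus $T_h\Phi_j\Rightarrow F(r)$ and $T_h|\Phi_j|\Rightarrow|F(r)|$. By \eqref{eq.gradlimit}, the limiting slope of $v_j$ is $|\nabla u(r)|$. Apply Lemma \ref{lem.diff} b) with $v=v^\delta$ and $w=v_j$, and use \eqref{eq.limslope}. It follows that $(c_0|\nabla u(r)|^2-\Gamma_j)^+\to0$ locally in measure. By the hypothesis on $F$, also $E_j\to0$ locally in measure. Since $E_j\le2T_h|\Phi_j|$, we obtain $E_j\Rightarrow0$.

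We now iterate \eqref{eq.exp} from time $s$ to time $t$. The error is at most $C'\sum_{i<j}hT_{(j-1-i)h}E_i$ with $j=\lfloor t/h\rfloor$. Its terms are dominated by $2hT_{(j-i)h}|\Phi_i|$, so that it tends to zero as in the proof of Lemma \ref{lem.compact} c).
\end{proof}

Since $k\le2$, we can fix $\la\ge1$ with $\phi^*(w)\le\la+\frac{c_0\la}6w^2$ for all $w\ge0$. Every mild solution then satisfies \eqref{eq.class}. We are ready for the main result.

\begin{theorem}\label{thm.main}
Assume {\rm(A1)}, {\rm(A2)}, and Assumption \ref{ass.p}. There is a semigroup $(S(t))_{t\ge0}$ of convex monotone operators on $\Cb$ such that
\begin{equation}\label{eq.main}
I(h_n)^{j_n}f_n\to S(t)f\quad\text{whenever }h_n\to0,\ j_nh_n\to t,\text{ and }f_n\to f.
\end{equation}
The map $(t,f)\mapsto S(t)f$ is sequentially continuous, and $S(0)f=f$. For regular $f$, the function $u(t):=S(t)f$ is the unique mild solution to \eqref{eq.pde} with $u(0)=f$, so that
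\[
u(t)=T_tf+\int_0^tT_{t-s}\phi^*\big(|\nabla u(s)|\big)\,\d s\quad\text{for all }t\ge0.
\]
For given $\phi$, the semigroup is the same for all orders $p$ that satisfy Assumption \ref{ass.p}.
\end{theorem}

\begin{proof}
\emph{Step 1: An a priori bound.} Let $f$ be regular for an exponent $\alpha_f$, so that $|f|_{\alpha_f}<\infty$. Put $M:=\|f\|_\infty\vee1$. Consider any $u$ that satisfies \eqref{eq.class} on some interval, with $u(0)=f$ and $|u|\le M$. By \eqref{eq.class} and (A2), $\|u(t)-f\|_\infty\le C't^{\alpha_f/2}$. To estimate $|u(t,x)-u(t,y)|$, we use this bound if $t\le d(x,y)$, and Lemma \ref{lem.holder} otherwise. With $\alpha:=\frac12(\alpha_f\wedge\alpha')$, it follows that
\begin{equation}\label{eq.apriori}
\|u(t)\|_\alpha\le A,
\end{equation}
where $A$ does not depend on $u$ or $t$. We fix this $\alpha$.

The norm $\tn f$ is nondecreasing in $R$. By Lemma \ref{lem.smooth} b) and \eqref{eq.holder}, there is therefore $L\ge1$ such that, for all small $R$,
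\begin{itemize}
\item $\tn f\le L$,
\item $\tn{T_{R^2}v}\le L-1$ whenever $\sup_{t\ge0}\|T_tv\|_\alpha\le A$,
\item $\|T_{1+t}\chi\|_{(h)}\le L$ for all $t\ge0$, $h\le R^2$, and $|\chi|\le2C_1M$.
\end{itemize}
We choose $R$ so small that $C(1+3L)^kR^\alpha\le1$ for the constants $C$ in the next step.

\emph{Step 2: Regular initial values.} We prove the following by induction over $t_1\in\{0,R^2,2R^2,\dots\}$. There is a mild solution $u$ on $[0,t_1]$ with $u(0)=f$ and $\tn{u(t_1)}\le L$, and $I(h)^jf\to u(t)$ whenever $jh\to t$ with $jh\le t_1$. Note that this implies $|u|\le M$. For $t_1=0$, there is nothing to prove.

Assume the claim for $t_1$, and let $j_1:=\lfloor t_1/h\rfloor$. The functions $\chi_h:=\Sigma_1(I(h)^{j_1}f-T_hu(t_1))$ are bounded by $2C_1M$ and tend to zero. Up to time $2R^2$, we define
\[
v_0^\pm:=T_hu(t_1)\pm T_1\chi_h,\qquad v_{j+1}^\pm:=T_h\big(v_j^\pm+h\Phi_h^\pm v_j^\pm\big).
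\]
For small $h$, Lemma \ref{lem.smooth} a), Lemma \ref{lem.cons} a), and induction over $j$ give
\[
\|v_j^\pm\|_{(h)}\le2L+C(1+3L)^k\sum_{i=1}^jh(ih\wedge R^2)^{-\sigma}\le2L+C(1+3L)^kR^\alpha\le3L.
\]
By \eqref{eq.Sigma}, \eqref{eq.sandwich}, and the monotonicity of $I(h)$,
\[
v_j^-\le I(h)^{j_1+j}f\le v_j^+.
\]
We apply Lemma \ref{lem.compact} and Lemma \ref{lem.cons} b). Along subsequences, each scheme converges to a Duhamel function with initial value $u(t_1)$ and source $F=\phi^*(g)$, where $[F]_k\le C(1+3L)^k$ by Fatou's lemma. By \eqref{eq.gradlimit}, $g$ is the slope of the limit, which is therefore a mild solution. By uniqueness, the limit depends neither on the sign nor on the subsequence. This extends $u$ and the convergence to $[0,t_1+R^2]$.

It remains to bound $\tn{u(t_1+R^2)}$. The function that equals $u$ up to time $t_1$, and $T_{t-t_1}u(t_1)$ afterwards, satisfies \eqref{eq.class}. By \eqref{eq.apriori}, $\sup_{t\ge0}\|T_tu(t_1)\|_\alpha\le A$. Hence \eqref{eq.w} gives
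\[
\tn{u(t_1+R^2)}\le\tn{T_{R^2}u(t_1)}+C(1+3L)^kR^\alpha\le L.
\]
The induction is complete, and we put $S(t)f:=u(t)$.

\emph{Step 3: General initial values.} On $\Dc$, the operator $S(t)$ is convex and monotone, and $\|S(t)f\|_\infty\le\|f\|_\infty$. Given $f_n\to f$ in $\Cb$ and $\delta\in(0,1]$, let
\[
f_\delta^\pm:=T_\delta\Big(f\pm\sup_{n\ge1/\delta}\Sigma_\delta(f_n-T_\delta f)\Big)\in\Dc.
\]
Then $f_\delta^\pm\to f$ as $\delta\downarrow0$, and $f_\delta^-\le f_n\le f_\delta^+$ for $n\ge1/\delta$. So $I(h_n)^{j_n}f_n$ eventually lies between two sequences with limits $S(t)f_\delta^\pm$. For $\theta\in(0,1)$, convexity and \eqref{eq.class} give
\begin{align*}
0\le S(t)f_\delta^+-S(t)f_\delta^-&\le\theta\Big(S(t)\big(f_\delta^-+\theta^{-1}(f_\delta^+-f_\delta^-)\big)-S(t)f_\delta^-\Big)\\
&\le\theta\Big(2\|f_\delta^-\|_\infty+\la t+\la^{-1}\log T_te^{\la(f_\delta^+-f_\delta^-)/\theta}\Big).
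\end{align*}
Letting $\delta\downarrow0$ and then $\theta\downarrow0$, we see that $I(h_n)^{j_n}f_n$ converges locally uniformly. Interlacing two choices of the sequences shows that the limit depends only on $t$ and $f$. This proves \eqref{eq.main}.

The semigroup property follows from \eqref{eq.main}, and so does the continuity, by a diagonal argument. Finally, by H\"older's inequality, a mild solution for the order $p$ with initial value in $\Dc$ is also one for every larger admissible order. Uniqueness and continuity show that $S$ does not depend on $p$.
\end{proof}

\section{Extensions and remarks}\label{sec.remarks}

\subsection{Relation to parametric uncertainty}
Let $X=\R^d$ with the Euclidean distance, and let $m$ be equivalent to the Lebesgue measure. A \emph{drift} is a Borel map $b\colon[0,t_0]\times\R^d\to\R^d$ for which $|b|+\phi(|b|)$ is bounded. If $b$ is added to the reference dynamics and penalised by $\phi(|b|)$, the linear Kolmogorov equation has the mild form
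\begin{equation}\label{eq.linear}
u^b(t)=T_tf+\int_0^tT_{t-s}\big(b\cdot\nabla u^b-\phi(|b|)\big)(s)\,\d s.
\end{equation}

\begin{theorem}\label{thm.drift}
Under the assumptions of Theorem \ref{thm.main}, let $f$ be regular. For every drift $b$, exactly one Duhamel function $u^b$ solves \eqref{eq.linear}, and
\[
S(t)f=\sup_bu^b(t)\quad\text{for all }t\in[0,t_0].
\]
\end{theorem}

\begin{proof}
Let $u(t):=S(t)f$, and put $\mathcal K_bF:=b\cdot\nabla w$ with $w$ as in \eqref{eq.duhamel}. Suppose that $|b|\le C'(1+|\nabla u|)^{k-1}$. By H\"older's inequality and \eqref{eq.w}, the operator $\mathcal K_b$ has norm at most $\frac12$ with respect to $\sup_te^{-\Lambda t}[F(t)]_k$, where $\Lambda$ depends on $b$ only through $C'$. This gives existence and uniqueness of $u^b$.

The function $u^b-u$ starts at zero, and its source is at most $b\cdot\nabla(u^b-u)$. For every $a>0$, the source is thus at most $a+\frac{c_0\la'}6|\nabla(u^b-u)|^2$ for large $\la'$. Lemma \ref{lem.entropy} gives $u^b(t)-u(t)\le at$. Hence $u^b\le u$.

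Conversely, let $\xi(w)\le C(1+w)^{k-1}$ be the least maximiser in the definition of $\phi^*(w)$. Put $b_n:=\xi(|\nabla u|)\nabla u/|\nabla u|$ on $\{0<|\nabla u|\le n\}$, and $b_n:=0$ elsewhere. The source $F_n$ of $u-u^{b_n}$ satisfies
\[
F_n=e_n+\mathcal K_{b_n}F_n,\qquad e_n:=\phi^*(|\nabla u|)1_{\{|\nabla u|>n\}}.
\]
Thus $F_n=\sum_{i\ge0}\mathcal K_{b_n}^ie_n$, and the series converges uniformly in $n$. We have $e_n(s)\Rightarrow0$ for every $s$. This property is preserved by $\mathcal K_{b_n}$. Indeed, by $(G_q)$ and dominated convergence, the corresponding functions \eqref{eq.H} tend to zero in $L^q_\loc$. Hence $F_n(s)\Rightarrow0$ for every $s$, and $u^{b_n}\to u$ pointwise.
\end{proof}

\subsection{The critical order in the plane}
For $K>1$, let $\mathcal A_K$ be the set of measurable symmetric matrix fields $a$ on $\R^2$ with eigenvalues in $[K^{-1},K]$. Let $m$ be the Lebesgue measure. By Aronson \cite{Aro}, the semigroup of $\dv(a\nabla)$ satisfies (A2) with a constant depending only on $K$.

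\begin{theorem}\label{thm.plane}\
\begin{enumerate}
\item[a)] If $p>2K/(K+1)$, then $(G_q)$ holds for every $a\in\mathcal A_K$. In particular, Theorems \ref{thm.main} and \ref{thm.drift} apply to every penalisation with bounded domain.
\item[b)] Let $1<p\le2K/(K+1)$. There are a periodic $a\in\mathcal A_K$ and a null sequence $(h_n)$ of powers of $\frac12$ such that, for every penalisation with $\dom\phi\ne\{0\}$,
\[
I(h_n)^{\lfloor t/h_n\rfloor}f\to\sup_{\R^2}f\quad\text{for all }f\in\Cb\text{ and }t>0.
\]
\end{enumerate}
\end{theorem}

If $\dom\phi$ is bounded, the diffusion in b) has a drift uncertainty semigroup $S$, obtained with $p=2$. Since $S(t)f\to f$ as $t\downarrow0$, the limit in b) differs from $S(t)f$ for every nonconstant $f$ and small $t$.

\begin{proof}[Proof of a)]
It suffices to consider $2<q<2K/(K-1)$. Let $\kappa:=\frac{K-1}{K+1}$. Astala et al.\ \cite{AIS} proved that the Beltrami operators with coefficient bounded by $\kappa$ are invertible on $L^q$ in this range. We use their result in the following form. If $w\in W^{1,2}(\mathbb C)$ has compact support and $|w_{\bar z}|\le\kappa|w_z|+g$, then $\|Dw\|_{L^q}\le C(K,q)\|g\|_{L^q}$.

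The class $\mathcal A_K$ is invariant under translations and dilations. So it is enough to prove $(G_q)$ for $x=0$ and $r=1$, with a constant independent of $a$. Let $P_1|f|(0)=1$ and $u:=T_1f$. The Gaussian bounds for $p_t$ and $\partial_tp_t$, cf.\ \cite{Dav}, give $|u|+|\dv(a\nabla u)|\le C$ on $B(0,5)$. Choose a vector field $Y$ with $|Y|\le C$ and $\dv Y=\dv(a\nabla u)$ there. Let $v$ have mean zero on $B(0,4)$ and satisfy $(\partial_2v,-\partial_1v)=a\nabla u-Y$. By Caccioppoli's inequality, $w:=u+iv$ is bounded in $W^{1,2}(B(0,4))$, and hence in $L^q(B(0,4))$.

Since $|e-ae|\le\kappa|e+ae|$ for all $e\in\R^2$, we have $|w_{\bar z}|\le\kappa|w_z|+|Y|$. We multiply $w$ by a cut-off function and obtain $\|\nabla u\|_{L^q(B(0,3))}\le C$. For $2<s<q$, Morrey's inequality bounds $(N_1u)^s$ on $B(0,1)$ by a multiple of the maximal function of $|\nabla u|^s1_{B(0,3)}$. The maximal inequality in $L^{q/s}$ gives $(G_q)$.
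\end{proof}

\begin{proof}[Proof of b)]
\emph{Step 1: Harmonic coordinates.} Let $O:=\{A\in\R^{2\times2}\colon\|A\|^2<K\det A\}$, where $\|\cdot\|$ is the operator norm. Let $\mathcal Q$ be the set of smooth diffeomorphisms $\Psi$ of $\R^2$ such that $\Psi-{\rm id}$ is $\Z^2$-periodic and $D\Psi\in O$ everywhere. For $\Psi\in\mathcal Q$, put
\[
a_\Psi:=\det(D\Psi)\,\big(D\Psi^TD\Psi\big)^{-1}\in\mathcal A_K.
\]
The fields $a_\Psi\nabla\Psi_i$ are the columns of the adjugate of $D\Psi$, and hence divergence free. By It\^o's formula, the semigroup of $a_\Psi$ satisfies $T_h\Psi=\Psi$. Let $\mathcal A\subset\mathcal A_K$ be the closure of $\{a_\Psi\colon\Psi\in\mathcal Q\}$ in $L^1(\R^2/\Z^2)$.

Let $f_y:=(1-|\cdot-y|)^+$ and
\[
J_n(h)f(x):=\sup\Big\{\int f\,\d\nu\colon\Wc_p(\mu_h^x,\nu)\le\frac hn\Big\}.
\]
Let $\mathcal O_n$ be the set of all $a\in\mathcal A$ for which some power $h\le1/n$ of $\frac12$ satisfies
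\begin{equation}\label{eq.On}
\inf\Big\{J_n(h)^jf_y(x)\colon|x|,|y|\le n,\ \tfrac1n\le jh\le n\Big\}>1-\tfrac1n.
\end{equation}
We will show that $\mathcal O_n$ is open and dense in $\mathcal A$. By Baire's theorem, some $a$ then lies in every $\mathcal O_n$, with corresponding steps $h_n$. This proves b). Indeed, given $f$, $y$, and $\ep>0$, there is $C'$ with $f\ge f(y)-\ep-C'(1-f_y)$. For large $n$ and $|x|\le n$, it follows that
\[
\sup f\ge I(h_n)^{\lfloor t/h_n\rfloor}f(x)\ge f(y)-\ep-\frac{C'}n-t\phi\Big(\frac1n\Big),
\]
and $\phi(1/n)\to0$ by convexity.

\emph{Step 2: Openness.} Let $a_i\to a$ in $\mathcal A$. By the energy estimate, the resolvents converge strongly in $L^2$, and hence so do the semigroups. By \eqref{eq.holder}, (A2), and periodicity, the transition laws at time $h$ converge in $\Wc_p$, uniformly in $x$. By Remark \ref{rem.I}, $J_n(h)f$ then converges uniformly for every bounded uniformly continuous $f$. By induction, so does $J_n(h)^jf$. For fixed $h$, only finitely many $j$ occur in \eqref{eq.On}, and $\{f_y\colon|y|\le n\}$ is compact for $\|\cdot\|_\infty$. Thus $\mathcal O_n$ is open.

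\emph{Step 3: Insertion of small discs.} Fix $n$, $\Psi\in\mathcal Q$, and $\ep\in(0,\frac12)$. Let $\ell:=4^{-i}$ and $h:=8^{-i}$, so that $h/\ell\to0$ and $\ell/\sqrt h\to0$ as $i\to\infty$. We modify $\Psi$ on each disc $B(z,\ep\ell)$ with $z\in\ell\Z^2$, in three layers.

On the annulus $\ep\ell/2\le|x-z|\le\ep\ell$, we use a cut-off function to pass from $\Psi$ to its first-order Taylor polynomial at $z$. The derivative changes by at most a constant times $\ell$, so it stays in $O$ for large $i$.

Next, we join $D\Psi(z)$ to the identity matrix by a smooth path $A_z\colon[0,1]\to O$ that is constant near its endpoints. By the polar decomposition, the paths can be chosen periodically in $z$, with values in one compact subset of $O$ and with bounded speed, uniformly in $i$. For small $\eta>0$ independent of $i$, the map
\[
x\mapsto\Psi(z)+A_z\Big(\eta\log\frac{\ep\ell}{2|x-z|}\Big)(x-z)
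\]
then has its derivative in $O$. We use it for $\kappa\ell\le|x-z|\le\ep\ell/2$, where now $\kappa:=\frac\ep2e^{-1/\eta}$.

On $B(z,\kappa\ell)$, we use the map $x\mapsto\Psi(z)+\kappa\ell\,\Theta(\frac{x-z}{\kappa\ell})$ with
\[
\Theta(x):=e^{\psi(-\log|x|)}x.
\]
Here $\psi$ is smooth, vanishes on $(-\infty,0]$, is constant near $\infty$, and satisfies $0\le\psi'<1-1/K$. The singular values of $D\Theta$ are $e^\psi$ and $(1-\psi')e^\psi$. Hence $D\Theta\in O$ and $\|(D\Theta)^{-1}\|\le Ke^{-\psi}$. The assumption on $p$ means that $q(1-1/K)\ge2$. Therefore $\psi$ can be chosen so that
\begin{equation}\label{eq.Lambda}
\Lambda:=\int_{|x|\le1/2}e^{q\psi(-\log|x|)}\,\d x=2\pi\int_{\log2}^\infty e^{q\psi(s)-2s}\,\d s
\end{equation}
is as large as we wish.

The resulting map $\widetilde\Psi$ is a proper local diffeomorphism, and thus belongs to $\mathcal Q$. It maps each modified disc onto the same set as $\Psi$ does, so that $|\widetilde\Psi-\Psi|\le\ell\Lip(\Psi)$. The coefficients $a_{\widetilde\Psi}$ and $a_\Psi$ differ on at most a fraction $\pi\ep^2$ of the torus. To prove density, it remains to achieve $a_{\widetilde\Psi}\in\mathcal O_n$.

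\emph{Step 4: A small transport produces a large drift.} Let $D\ge1$. We will choose first $D$, then $\psi$, and finally $i$. On each disc $B(z,\kappa\ell/2)$, let $w(x):=e^{\psi(\log(\kappa\ell/|x-z|))}$, and put $w:=0$ elsewhere. Let $Y\sim\mu_h^x$ for the coefficient $a_{\widetilde\Psi}$. For large $i$, the ball $B(x,\sqrt h)$ contains at least $ch/\ell^2$ of the discs. By (A2),
\[
\theta_x:=\E\,w(Y)^q\ge c\kappa^2\Lambda.
\]
For $b\in\R^2$ with $|b|\le D^2$, we define $Z$ by
\[
\widetilde\Psi(Z)=\widetilde\Psi(Y)+h\theta_x^{-1}w(Y)^qb.
\]
The map $\Theta$ is fixed and $h/\ell\to0$. So, for large $i$ and uniformly in $x$ and $b$,
\[
|Z-Y|\le2Kh\theta_x^{-1}w(Y)^{q-1}|b|\le\ell.
\]
Since $(q-1)p=q$, this gives $(\E|Z-Y|^p)^{1/p}\le2KD^2\theta_x^{-1/q}h$. We choose $\Lambda$ in \eqref{eq.Lambda} so large that the right-hand side is at most $h/n$. The law of $Z$ is then admissible for $J_n(h)$ at $x$, and
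\begin{equation}\label{eq.moments}
\E\,\widetilde\Psi(Z)=\widetilde\Psi(x)+hb,\qquad\E\big|\widetilde\Psi(Z)-\widetilde\Psi(x)\big|^2\le C'h.
\end{equation}
The second bound follows from $|\widetilde\Psi(Z)-\widetilde\Psi(x)|\le\Lip(\Psi)(|Y-x|+3\ell)$. Here and below, $C'$ depends only on $K$ and $\Psi$. In particular, it does not depend on $D$ or $\psi$.

Let $|x|,|y|\le n$. Consider the Markov chain $(X_j)$ that starts at $x$ and moves by these laws, with $b=-D(\widetilde\Psi(X_j)-\widetilde\Psi(y))$ if $V_j:=|\widetilde\Psi(X_j)-\widetilde\Psi(y)|^2\le D^2$, and with $b=0$ otherwise. Let $\tau$ be the first index with $V_j>D^2$. By \eqref{eq.moments},
\[
\E[V_{j+1}\mid X_0,\dots,X_j]\le(1-2Dh)V_j+C'h\quad\text{on }\{\tau>j\}.
\]
We may assume that $2Dh\le1$. We have $V_0\le C'n^2$, and $V_j-C'jh$ is a supermartingale up to $\tau$. Hence, for $1/n\le jh\le n$,
\[
\mathbb P(\tau\le j)\le\frac{C'n^2}{D^2},\qquad\E\big[V_j1_{\{\tau>j\}}\big]\le C'n^2e^{-2D/n}+\frac{C'}D.
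\]
Moreover, $|X_j-y|\le C'(\sqrt{V_j}+\ell)$. For large $D$ and $i$, we conclude that
\[
J_n(h)^jf_y(x)\ge\E f_y(X_j)\ge1-\frac1{2n}.
\]
This is \eqref{eq.On}, and the proof is complete.
\end{proof}

\section{Examples}\label{sec.examples}

\subsection{Diffusions in heterogeneous media}
Let $\mathcal L=\dv(a\nabla)+b_0\cdot\nabla$ on $\R^d$, with bounded measurable coefficients and a uniformly elliptic, possibly nonsymmetric matrix $a$. By Aronson \cite{Aro}, (A2) holds for the Lebesgue measure, which satisfies (A1) with $\gamma=2$. Theorems \ref{thm.main} and \ref{thm.drift} therefore apply for all $p\ge2$. For Wasserstein balls of radius $\xi_0h$, they also apply for $p$ slightly below $2$, and the limit is the mild solution to
\[
\partial_tu=\dv(a\nabla u)+b_0\cdot\nabla u+\xi_0|\nabla u|.
\]
By Theorem \ref{thm.plane}, no order $p<2$ works for all ellipticity constants.

\subsection{It\^o diffusions with measurable volatility}
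Let $\mathcal L={\rm tr}(aD^2)$ on $\R^d$, with a bounded, measurable, uniformly elliptic matrix $a$. Let $T$ be any limit of the semigroups of smooth approximations of $a$ with the same ellipticity bounds. Different approximations may have different limits \cite{Nad}, so that \eqref{eq.pde} cannot be treated by a comparison principle for viscosity solutions.

Escauriaza \cite[Theorem 1.2]{Esc} proved (A2) for smooth coefficients with respect to $m=W\,\d x$. Here, $W$ is a positive solution to the adjoint equation and a Muckenhoupt weight. All constants depend only on $d$ and the ellipticity, so that these statements pass to $T$. By Fabes et al.\ \cite{FKS}, such a measure satisfies (A1) for some $\gamma<\infty$. Hence, for every $p>2$ and each limit $T$, the Wasserstein perturbations of $T$ converge to the drift uncertainty semigroup built on that same $T$. Our argument does not decide the case $p=2$ for this class.

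\subsection{Manifolds, Carnot groups, and the entropic risk measure}
Let $\mathcal L$ be the Laplacian of a complete Riemannian manifold satisfying (A1) with $\gamma=2$, or the sub-Laplacian of a Carnot group. In both cases, (A1) and (A2) hold with $\gamma=2$, cf.\ Saloff-Coste \cite{SC}. Take $p=2$ and $\phi(\xi)=\xi^2/4$. Then $I(h)=T_hQ_h$, where
\[
Q_hf:=\sup_{z\in X}\Big(f(z)-\frac{d(\cdot,z)^2}{4h}\Big)
\]
is the Hopf--Lax semigroup.

For $f\in\Cb$, the bounded function $u(t):=\log T_te^f$ is smooth for $t>0$ and solves $\partial_tu=\mathcal Lu+|\nabla u|^2$. By It\^o's formula and monotone convergence, it satisfies the Duhamel identity between positive times. By Lemma \ref{lem.smooth} and \eqref{eq.w}, $u(\delta)$ is regular and $u(\delta+\cdot)$ is a mild solution for every $\delta>0$. Thus $S(t)u(\delta)=u(\delta+t)$. Letting $\delta\downarrow0$, we obtain the product formula
\[
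\big(T_{t/n}Q_{t/n}\big)^nf\to\log T_te^f\quad\text{for all }f\in\Cb\text{ and }t>0.
\]
So the quadratic Wasserstein penalty yields the entropic risk measure in continuous time. This was observed in \cite{FKN} for Brownian motion on the line. It holds without any lower bound on the curvature.

\begin{thebibliography}{99}
\small
\bibitem{Aro} D.~G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa} 22, 1968.
\bibitem{Ast} K. Astala. Area distortion of quasiconformal mappings. \emph{Acta Math.} 173, 1994.
\bibitem{AFS} K. Astala, D. Faraco, and L. Sz\'ekelyhidi. Convex integration and the $L^p$ theory of elliptic equations. \emph{Ann. Sc. Norm. Super. Pisa} 7, 2008.
\bibitem{AIS} K. Astala, T. Iwaniec, and E. Saksman. Beltrami operators in the plane. \emph{Duke Math. J.} 107, 2001.
\bibitem{AC} P. Auscher and T. Coulhon. Riesz transform on manifolds and Poincar\'e inequalities. \emph{Ann. Sc. Norm. Super. Pisa} 4, 2005.
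\bibitem{BDOW} D. Bartl, S. Drapeau, J. Ob{\l}\'oj, and J. Wiesel. Sensitivity analysis of Wasserstein distributionally robust optimization problems. \emph{Proc. R. Soc. A} 477, 2021.
\bibitem{BEK} D. Bartl, S. Eckstein, and M. Kupper. Limits of random walks with distributionally robust transition probabilities. \emph{Electron. Commun. Probab.} 26, 2021.
\bibitem{BM} J. Blanchet and K. Murthy. Quantifying distributional model risk via optimal transport. \emph{Math. Oper. Res.} 44, 2019.
\bibitem{BDKN} J. Blessing, R. Denk, M. Kupper, and M. Nendel. Convex monotone semigroups and their generators with respect to $\Gamma$-convergence. \emph{J. Funct. Anal.} 288, 2025.
\bibitem{Che} J. Cheeger. Differentiability of Lipschitz functions on metric measure spaces. \emph{Geom. Funct. Anal.} 9, 1999.
\bibitem{CJKS} T. Coulhon, R. Jiang, P. Koskela, and A. Sikora. Gradient estimates for heat kernels and harmonic functions. \emph{J. Funct. Anal.} 278, 2020.
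\bibitem{Dav} E.~B. Davies. Non-Gaussian aspects of heat kernel behaviour. \emph{J. London Math. Soc.} 55, 1997.
\bibitem{DKN} R. Denk, M. Kupper, and M. Nendel. A semigroup approach to nonlinear L\'evy processes. \emph{Stochastic Process. Appl.} 130, 2020.
\bibitem{Esc} L. Escauriaza. Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form. \emph{Comm. Partial Differential Equations} 25, 2000.
\bibitem{FKS} E. Fabes, C. Kenig, and R. Serapioni. The local regularity of solutions of degenerate elliptic equations. \emph{Comm. Partial Differential Equations} 7, 1982.
\bibitem{FS} E. Fabes and D. Stroock. A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash. \emph{Arch. Rational Mech. Anal.} 96, 1986.
\bibitem{FKN} S. Fuhrmann, M. Kupper, and M. Nendel. Wasserstein perturbations of Markovian transition semigroups. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59, 2023. arXiv:2105.05655.
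\bibitem{FKN26} S. Fuhrmann, M. Kupper, and M. Nendel. An optimal transport foundation for a class of dynamically consistent risk measures. arXiv:2605.21759, 2026.
\bibitem{Geh} F.~W. Gehring. The $L^p$-integrability of the partial derivatives of a quasiconformal mapping. \emph{Acta Math.} 130, 1973.
\bibitem{HS} P. Haj{\l}asz and P. Strzelecki. On the differentiability of solutions of quasilinear elliptic equations. \emph{Colloq. Math.} 64, 1993.
\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, and J. Tyson. \emph{Sobolev Spaces on Metric Measure Spaces}. Cambridge University Press, 2015.
\bibitem{KZ} S. Keith and X. Zhong. The Poincar\'e inequality is an open ended condition. \emph{Ann. of Math.} 167, 2008.
\bibitem{LSU} O. Ladyzhenskaya, V. Solonnikov, and N. Ural'tseva. \emph{Linear and Quasilinear Equations of Parabolic Type}. American Mathematical Society, 1968.
\bibitem{LN} F. Leonetti and V. Nesi. Quasiconformal solutions to certain first order systems and the proof of a conjecture of G.~W. Milton. \emph{J. Math. Pures Appl.} 76, 1997.
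\bibitem{Mey} N.~G. Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa} 17, 1963.
\bibitem{Nad} N. Nadirashvili. Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators. \emph{Ann. Scuola Norm. Sup. Pisa} 24, 1997.
\bibitem{NNPS} M. Nendel, A. Neufeld, K. Park, and A. Sgarabottolo. Scaling limits of multi-period distributionally robust optimization problems. arXiv:2511.20126, 2025.
\bibitem{Peng} S. Peng. \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}. Springer, 2019.
\bibitem{SC} L. Saloff-Coste. A note on Poincar\'e, Sobolev, and Harnack inequalities. \emph{Internat. Math. Res. Notices}, 1992.
\bibitem{Vil} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\end{thebibliography}

\end{document}
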